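# Recovering an anisotropic conductivity and a weighted p-Laplacian from the current through one electrode

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inverse boundary value problem for $\nabla\cdot(\sigma\nabla u+a|\nabla u|^{p-2}\nabla u)=0$ in dimension $n\ge2$. Voltages are applied on an arbitrarily small boundary patch. For each voltage one number is recorded: a weighted total current through a disjoint part of the boundary. If $p$ is not an even integer, these data determine a Lipschitz matrix $\sigma$, a bounded measurable weight $a$, the exponent $p$ and the domain. There is no diffeomorphism ambiguity, and the proof uses no uniqueness theorem for the linear Calderón problem. For even $p$, $n\geq 3$ and smooth coefficients, we deduce uniqueness from same-patch data using a recently announced linear theorem.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected open set with smooth boundary. All functions are real valued. Consider
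$$
\nabla\cdot\big(\sigma\nabla u+a|\nabla u|^{p-2}\nabla u\big)=0\ \text{ in }\Omega,\qquad u|_{\partial\Omega}=f. \tag{1}
$$
Throughout, $\sigma$ is a symmetric positive definite matrix field, $a\in L^\infty(\Omega)$ has positive essential infimum, and $p\in(1,\infty)\setminus\{2\}$. For smooth $f$, the solution is the unique minimizer of $\int(\frac12\sigma\nabla u\cdot\nabla u+\frac1pa|\nabla u|^p)$ in $W^{1,\max(2,p)}(\Omega)$ with trace $f$. The Dirichlet-to-Neumann map is defined by
$$
\langle\Lambda f,g\rangle=\int_\Omega\big(\sigma\nabla u+a|\nabla u|^{p-2}\nabla u\big)\cdot\nabla g\,dx,\qquad g\in C^1(\overline\Omega).
$$
This depends on $g$ only through $g|_{\partial\Omega}$.

### Previous results

Cârstea and Kar [CK] reconstructed $\sigma,a,p$ from the full map $\Lambda$, with complex data, when $n\ge3$ and $\sigma$ is smooth and scalar. They first recover $\sigma$ from the linearization of $\Lambda$ and then recover $a$ with complex geometrical optics solutions.

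Their first step can be improved by inserting the best linear results.

- Full data determine a scalar $\sigma$ that is Lipschitz [CR], or in $W^{1,n}$ (see [CJLT]), or, when $n=3$, in $C^{0,\alpha}$ with $\alpha>0.815$ [Liu].
- By a preprint of OpenAI [OAI], inputs and observations on the *same* patch determine a *smooth* matrix $\sigma$ *up to a diffeomorphism* when $n\geq3$. They determine a smooth scalar $\sigma$ exactly.

These results do not recover $a$. For nonlinear terms, the closest results I know are the following.

- Cârstea and Zimmermann [CZ] recover the weight in a double phase equation from full data, the other phase being known.
- Kian, Krupchyk and Uhlmann [KKU] treat same-patch data for analytic nonlinear perturbations of a constant conductivity.
- Salo and Tzou [ST] recover a semilinear term from one scalar observation per input, the principal part being known. Semilinear fractional powers are treated in [LLST].
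- For $\sigma=0$ and $n\ge3$, Qiu, Xu, Zhao and Zhou [QXZZ] determine a smooth weight from full data. They report an independent proof by Colbrook.

### New results

Call $\sigma$ **admissible** if, on a neighbourhood of $\overline\Omega$, it is symmetric, positive definite and Hölder continuous, and has the strong unique continuation property. The last condition means that a solution of $\nabla\cdot(\sigma\nabla v)=0$ on a connected open set is zero if it vanishes to infinite order at one point.

Every Lipschitz positive definite matrix field is admissible [GL]. So is every Hölder one when $n=2$ [A]. By [Liu, Theorem 1.2], so is every positive scalar in $C^{0,1/2}$, in any dimension.

**Theorem 1.** Let $n\ge2$. For $j=1,2$, let $(\Omega_j,\sigma_j,a_j,p_j)$ be as above, with $\sigma_j$ admissible and $p_j$ not an even integer. Suppose that $\Omega_1\cap B=\Omega_2\cap B$ for an open ball $B$, and that $\Gamma=\partial\Omega_j\cap B$ is nonempty. Fix one function $0\le g\in C^\infty(\mathbb R^n)$ that vanishes on $\Gamma$ and is not identically zero on either boundary. If
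$$
\langle\Lambda_1f,g\rangle=\langle\Lambda_2f,g\rangle\qquad\text{for all }f\in C_c^\infty(\Gamma),
$$
then $\Omega_1=\Omega_2$ and $p_1=p_2$, and in this domain $\sigma_1=\sigma_2$ and $a_1=a_2$ almost everywhere.

In particular, on a fixed domain, inputs on any nonempty open $\Gamma_D\subset\partial\Omega$ and observations on any nonempty open $\Gamma_N\subset\partial\Omega$ determine $(\sigma,a,p)$. To see this, choose a small $\Gamma\subset\Gamma_D$ and take $g|_{\partial\Omega}$ supported in $\Gamma_N\setminus\overline\Gamma$.

Thus, for these exponents, the uniqueness statement of [CK] extends simultaneously to nonsmooth matrix conductivities, to dimension two, to arbitrary disjoint partial data, to one scalar observation per input, and to an unknown domain.

**The linear analogue is false**, even for smooth scalar $\sigma$ and with all observations on $\Gamma_N$. Suppose $\overline{\Gamma_D}$ and $\overline{\Gamma_N}$ are disjoint and do not cover $\partial\Omega$. Let $h>0$ be a nonconstant solution of $\nabla\cdot(\sigma\nabla h)=0$ equal to $1$ on both sets. The substitution $u\mapsto u/h$ shows that $\sigma$ and $h^2\sigma$ have the same linear data (compare [DKN]). So Theorem 1 cannot be proved by first recovering $\sigma$ from the linearization.

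The second theorem includes the even exponents.

**Theorem 2.** Let $n\ge3$, let $\sigma_j,a_j$ be smooth on $\overline\Omega$, and let $p_j\in(1,\infty)\setminus\{2\}$. Let $\Gamma\subset\partial\Omega$ be nonempty and open. If $\langle\Lambda_1f,h\rangle=\langle\Lambda_2f,h\rangle$ for all $f,h\in C_c^\infty(\Gamma)$, then $(\sigma_1,a_1,p_1)=(\sigma_2,a_2,p_2)$.

The even case of Theorem 2 depends on the preprint [OAI], whose result is stated in Section 7. The proof of Theorem 1 uses only published results. Both are uniqueness theorems; a constructive consequence is noted at the end of Section 6. For even $p$ with merely bounded $a$, I claim nothing beyond [CK].

### Method

The leading nonlinear term of the data is a $p$-cosine type transform of a measure on the sphere of a Hilbert space. This transform is injective when $p$ is not even, which is the principle behind the Plotkin–Rudin equimeasurability theorem [P, R]. The measure is carried by a family of $n$-planes, one for each point of $\Omega$, and matching these planes matches the two bodies. Representing points by functionals on boundary data is the idea of the Poisson embedding of Lassas, Liimatainen and Salo [LLS]. Here the functionals are gradients rather than values.

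## 2. The linear equation

Fix $\Omega$, an admissible $\sigma\in C^{0,\alpha}$ with $0<\alpha<1$, and a nonempty open set $\Gamma\subsetneq\partial\Omega$. Put $\mathcal D=C_c^\infty(\Gamma)$. In this section a *solution* means a weak solution of $\nabla\cdot(\sigma\nabla v)=0$. Write $u_f$ for the solution with boundary value $f$, and $A:Q=\operatorname{tr}(AQ)$ for symmetric matrices $A,Q$.

We use the estimate $\|u_f\|_{C^{1,\alpha}(\overline\Omega)}\le C\|f\|_{C^2(\partial\Omega)}$. We also use the local $L^2$-to-$C^{1,\alpha}$ estimates, both in the interior and near a boundary portion on which the solution vanishes [GT, Chapter 8]. The strong maximum principle and Hopf's lemma, which holds for Hölder coefficients [AN], give the following. Here $\nu$ is the outer normal.

**(H)** Let $0\le f\in\mathcal D$, $f\not\equiv0$. Then $u_f>0$ in $\Omega$. At every zero of $f$ on $\partial\Omega$, $\nabla u_f$ is a strictly negative multiple of $\nu$. At every maximum point of $f$, it is a strictly positive multiple of $\nu$.

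**Lemma 2.1.** If $w$ is a nonconstant solution in $\Omega$, then $\nabla w\ne0$ almost everywhere.

*Proof.* Otherwise let $x_0$ be a density point of $Z=\{\nabla w=0\}$. Put $B_r=B(x_0,r)$ and $s(r)=\sup_{B_r}|\nabla w|$. The interior estimate and Poincaré's inequality give
$$
s(r)\le C\Big(\frac1{|B_{2r}|}\int_{B_{2r}}|\nabla w|^2\Big)^{1/2}\le C\Big(\frac{|B_{2r}\setminus Z|}{|B_{2r}|}\Big)^{1/2}s(2r).
$$
The factor in front of $s(2r)$ tends to zero. By iteration, $s(r)=O(r^k)$ for every $k$. So $w-w(x_0)$ vanishes to infinite order, a contradiction. ∎

The next lemma is a form of the Lax–Malgrange Runge approximation.

**Lemma 2.2.** Let $x_1,\dots,x_k\in\overline\Omega$ be distinct. Let $v_i$ be an $H^1$ solution in $\Omega$ near $x_i$. If $x_i\in\partial\Omega$, assume that $v_i$ vanishes on $\partial\Omega$ near $x_i$. Then there are $r>0$ and $f_l\in\mathcal D$ such that $u_{f_l}\to v_i$ in $C^1(\overline\Omega\cap \overline{B(x_i,r)})$ for every $i$.

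*Proof.* Put $U=\Omega\cap\bigcup_iB(x_i,2r)$. Take $r$ so small that $\Omega\setminus\overline U$ is connected, and the closed balls $\overline{B(x_i,3r)}$ are disjoint, lie in the given neighbourhoods, and miss a nonempty open set $\Gamma'\subset\Gamma$. Let $v=v_i$ in the $i$th ball. By the local estimates and Hahn–Banach, it suffices to show that any $h\in L^2(U)$ orthogonal to all $u_f$, $f\in C_c^\infty(\Gamma')$, is orthogonal to $v$.

Let $z\in H^1_0(\Omega)$ solve $-\nabla\cdot(\sigma\nabla z)=h$. Take a small ball centred on $\Gamma'$ that misses $\overline U$ and meets $\partial\Omega$ only in $\Gamma'$. Let $\eta$ be a test function in this ball, and let $f=\eta|_{\partial\Omega}$. Since $\int\sigma\nabla z\cdot\nabla u_f=0$,
$$
\int_\Omega\sigma\nabla z\cdot\nabla\eta=\int_\Omega\sigma\nabla z\cdot\nabla(\eta-u_f)=\int_Uh(\eta-u_f)=0 .
$$
So the zero extension of $z$ is a solution in that ball. Unique continuation gives $z=0$ in $\Omega\setminus\overline U$.

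Choose $\chi\in C_c^\infty(\bigcup_iB(x_i,3r))$ equal to $1$ near $\overline U$. Then $\chi v\in H_0^1(\Omega)$ and
$$
\int_Uhv=\int\sigma\nabla z\cdot\nabla(\chi v)=\int\sigma\nabla z\cdot\nabla v=0 ,
$$
because $z=\chi z$ is a valid test function for $v$. ∎

**Lemma 2.3.**

(a) For distinct $x_1,\dots,x_k\in\Omega$, the map $f\mapsto(u_f(x_i),\nabla u_f(x_i))_{i}$ from $\mathcal D$ to $\mathbb R^{k(n+1)}$ is onto.

(b) Let $X=(u_{f_1},\dots,u_{f_n})$, $f_i\in\mathcal D$, be a coordinate chart on an open subset of $\Omega$. Put
$$
A=\frac{DX\,\sigma\,DX^T}{|\det DX|}\circ X^{-1},\qquad U_f=u_f\circ X^{-1}.
$$
Then the columns of $A$ are divergence free, $U_f\in C^2$, and $A:D^2U_f=0$. At each point $\zeta$ of the chart, every symmetric $Q$ with $A(\zeta):Q=0$ equals $D^2U_f(\zeta)$ for some $f\in\mathcal D$ with $\nabla U_f(\zeta)=0$.

*Proof.* (a) Solve the equation with coefficient $\sigma(x_i+\rho y)$ in the unit ball, with boundary value $\xi\cdot y$. As $\rho\to0$, the solutions converge to $\xi\cdot y$ in $H^1$, and hence in $C^1$ near $0$ by the uniform $C^{1,\alpha}$ bound. Constants are also solutions. So local solutions realize a dense set of values and gradients at $x_i$. By Lemma 2.2 the map has dense range. Being linear, it is onto.

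(b) In the new coordinates the equation is $\nabla\cdot(A\nabla U)=0$, with $A\in C^{0,\alpha}$. The coordinate functions solve it, so the columns of $A$ are divergence free. Consequently, in distributions,
$$
\nabla\cdot(A\nabla V)=A:D^2V\qquad\text{for all }V\in C^2. \tag{2}
$$
Given a solution $U$, solve $A:D^2V=0$ classically on a small ball, with $V=U$ on its boundary [GT, Theorem 6.13]. By (2) and the maximum principle, $V=U$. So the solutions are exactly the $C^2$ solutions of $A:D^2U=0$, and the interior Schauder estimates apply to them.

Now solve $A(\zeta+\rho y):D^2V_\rho=0$ in the unit ball with boundary value $\frac12Qy\cdot y$. The function $A(\zeta+\rho y):Q$ is $O(\rho^\alpha)$ in $C^{0,\alpha}$, so $D^2V_\rho(0)\to Q$. By Lemma 2.2 and the Schauder estimates, the Hessians $D^2U_f(\zeta)$ form a dense subspace of $\{Q:A(\zeta):Q=0\}$, and hence all of it. Subtracting a combination of the $f_i$ removes the gradient. ∎

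Let $H$ be the completion of $\mathcal D$ in an integer-order Sobolev norm on $\Gamma$ that dominates the $C^2$ norm. It is a separable Hilbert space, and it can be taken to be the same for two domains sharing $\Gamma$. For $x\in\overline\Omega$, define $K(x):\mathbb R^n\to H$ and $V(x)\subset H$ by
$$
\langle K(x)\theta,f\rangle_H=\theta\cdot\nabla u_f(x),\qquad V(x)=K(x)\mathbb R^n .
$$
The $C^{1,\alpha}$ estimate shows that $K$ is norm continuous on $\overline\Omega$. Note that $f\perp V(x)$ if and only if $\nabla u_f(x)=0$.

Call $k\in H$ *positive* if $k\neq0$ and $\langle k,f\rangle\ge0$ whenever $0\le f\in\mathcal D$. For $z\in\Gamma$ and a tangent vector $\tau\ne0$ at $z$, let $k_{z,\tau}\in V(z)$ represent the functional $f\mapsto\partial_\tau f(z)$. Neither notion depends on $\sigma$.

**Lemma 2.4.**

(i) $K(x)$ is injective for $x\in\Omega\cup\Gamma$. The spaces $V(x)$, $x\in\Omega$, are linearly independent.

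(ii) If $x\in\Omega$, $y\in\overline\Omega$ and $V(y)\subset V(x)$, then $y=x$.

(iii) For $y\in\partial\Omega$, the space $V(y)$ contains a positive element if and only if $y\notin\Gamma$.

(iv) If $y\in\Omega\cup\Gamma$ and $k_{z,\tau}\in V(y)$, then $y=z$.

*Proof.* (i) For interior points, use Lemma 2.3(a). At a point of $\Gamma$, the tangential part of $\nabla u_f$ is arbitrary, and (H) supplies a nonzero normal gradient.

(ii) If $y\in\Omega$, use (i). If $y\in\partial\Omega$, take $0\le f\in\mathcal D$, nonzero and vanishing near $y$. Lemma 2.2 gives $f_l$ with $\nabla u_{f_l}(x)\to0$ and $\nabla u_{f_l}(y)\to\nabla u_f(y)\ne0$. This contradicts the inclusion.

(iii) If $y\notin\Gamma$, then $-K(y)\nu$ is positive by (H). Suppose $y\in\Gamma$ and $K(y)\theta$ is positive. The two cases of (H) give $\theta\cdot\nu=0$. Then $\partial_\theta f(y)\ge0$ for all $f\ge0$, which forces $\theta=0$, a contradiction.

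(iv) If $y\in\Omega$, the elements of $V(y)$ are bounded functionals for the supremum norm of $f$, whereas $k_{z,\tau}$ is not. Suppose $y\in\Gamma\setminus\{z\}$ and $k_{z,\tau}=K(y)\theta$. Testing with a nonzero $f\ge0$ that vanishes near $y$ and $z$ gives $\theta\cdot\nu(y)=0$. Then $\partial_\tau f(z)=\partial_\theta f(y)$ for all $f\in\mathcal D$, which is impossible. ∎

## 3. Three auxiliary lemmas

Put $\varphi(s)=|s|^{p-2}s$, with $\varphi(0)=0$. Let $\Sigma$ be the unit sphere of $H$. A finite signed Borel measure $\mu$ on $\Sigma$ is *odd* if $\mu(-E)=-\mu(E)$ for all Borel sets $E$.

**Lemma 3.1.** Suppose $p>1$ is not an even integer. If $\mu$ is odd and $\int_\Sigma\varphi(\langle f,e\rangle)\,d\mu(e)=0$ for all $f\in H$, then $\mu=0$.

*Proof.* Let $Z_1$ be a standard Gaussian variable, and put $\psi(s)=\mathbb E\,\varphi(s+Z_1)$. This function is smooth, and $\psi'(0)=\mathbb E|Z_1|^p>0$. The function
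$$\mathbb E\,\varphi(s+\sqrt tZ_1)=t^{(p-1)/2}\psi(s/\sqrt t)$$
solves the heat equation $\partial_t=\frac12\partial_s^2$. Hence $\psi''+s\psi'=(p-1)\psi$, and
$$
\psi^{(l+2)}(0)=(p-1-l)\,\psi^{(l)}(0).
$$
Since $p$ is not even, $\psi^{(l)}(0)\ne0$ for every odd $l$.

Let $P$ be an orthogonal projection of finite rank. Let $\mu_P$ be the push-forward of $|Pe|^{p-1}d\mu(e)$ under $e\mapsto Pe/|Pe|$. It is an odd measure on the unit sphere of $PH$, and it satisfies the hypothesis for $f\in PH$.

Take $f=sh+Z$, where $h\in PH$ and $Z$ is a standard Gaussian vector in $PH$. Taking expectations gives $\int\psi(s\langle h,e\rangle)\,d\mu_P(e)=0$. Differentiating at $s=0$ gives $\int\langle h,e\rangle^l\,d\mu_P=0$ for odd $l$. The same holds for even $l$ because $\mu_P$ is odd. These powers span all polynomials, so $\mu_P=0$.

Thus $\int|Pe|^{p-1}b(Pe/|Pe|)\,d\mu(e)=0$ for every bounded continuous $b$ on $\Sigma$. Let $P\to I$ strongly. Dominated convergence gives $\int b\,d\mu=0$, so $\mu=0$. ∎

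**Lemma 3.2.** Let $O\subset\mathbb R^n$ be open and connected. Let $\Theta:O\to\mathbb R^n$ be continuous and vanish on a nonempty open set. On $\{\Theta\ne0\}$, suppose that $\Theta$ is $C^1$, and that for some bounded, uniformly positive definite matrix field $A$,
$$
Q\,D\Theta(\zeta)\ \text{ is symmetric whenever }Q=Q^T\text{ and }A(\zeta):Q=0. \tag{3}
$$
Then $\Theta=0$.

*Proof.* Put $M=A^{-1/2}D\Theta\,A^{1/2}$. By (3), $QM$ is symmetric for every trace-free symmetric $Q$.

Let $n\ge3$. For orthonormal $e,e'$, take $Q=ee'^T+e'e^T$. Then $M^Te=(QM)^Te'=QMe'\in\operatorname{span}(e,e')$. Varying $e'$ shows that $M^Te$ is parallel to $e$ for every $e$. Hence $D\Theta=c(\zeta)I$.

On a small cube, $\Theta_i$ therefore depends only on $\zeta_i$, and $c=\Theta_1'(\zeta_1)=\Theta_2'(\zeta_2)$ is constant. So $\Theta=c\zeta+b$ on any component of $\{\Theta\ne0\}$. This map has at most one zero, so the component has at most one boundary point in $O$. Since $O$ minus a point is connected, the component is dense in $O$. This contradicts the hypothesis, so there is no such component.

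Let $n=2$. The condition on $M$ says $M_{11}=M_{22}$ and $M_{12}=-M_{21}$. Hence $|D\Theta|^2\le C\det D\Theta$. In complex notation, $\Theta_{\bar\zeta}=\beta\Theta_\zeta$ on $\{\Theta\ne0\}$, with $\|\beta\|_\infty<1$. Extend $\beta$ by zero, and let $\chi$ be a quasiconformal homeomorphism of the plane with Beltrami coefficient $\beta$. By Stoilow factorization [AIM, Chapter 5], the continuous function $\Theta\circ\chi^{-1}$ is holomorphic off its zero set. By Radó's theorem it is holomorphic on all of $\chi(O)$. It vanishes on an open set, so it is zero. ∎

**Lemma 3.3.** Let $\Omega_1,\Omega_2,\Gamma$ be as in Theorem 1. Let $\Phi:\Omega_1\to\Omega_2$ be a $C^1$ diffeomorphism such that $D\Phi$ is everywhere a multiple of an orthogonal matrix. Suppose that near some $z\in\Gamma$, $\Phi$ extends to a local $C^1$ diffeomorphism fixing the points of $\Gamma$. Then $\Phi$ is the identity.

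*Proof.* The map $D\Phi(z)$ fixes the tangent hyperplane and preserves its inner side. So $\Phi$ preserves orientation.

If $n=2$, then $\Phi-\mathrm{id}$ is holomorphic. Its zero extension across $\Gamma$ near $z$ is holomorphic by Radó's theorem, so it vanishes.

If $n\ge3$, Liouville's theorem for $C^1$ maps [Ha] shows that $\Phi$ is a Möbius transformation. Conjugating by an inversion centred at $z$ gives an orientation-preserving similarity that fixes a piece of a hypersurface pointwise. Its fixed set is affine, so it contains a hyperplane. The similarity is therefore the identity. ∎

## 4. From the measurements to a measure

For smooth $f,g$, put $w=u_g$ and
$$
m(f)=\langle\Lambda f,g\rangle,\qquad L(f)=\int_\Omega\sigma\nabla u_f\cdot\nabla w,\qquad N(f)=\int_\Omega a|\nabla u_f|^{p-2}\nabla u_f\cdot\nabla w .
$$
The following expansion is the starting point of [CK]. We give a proof that needs no regularity of $a$.

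**Lemma 4.1.** For $t>0$, as $\delta=t^{p-2}\to0$,
$$
m(tf)=tL(f)+t^{p-1}\big(N(f)+o(1)\big).
$$

*Proof.* Write the solution with boundary value $tf$ as $tv$. Then $v$ minimizes $\int(\frac12\sigma\nabla v\cdot\nabla v+\frac\delta pa|\nabla v|^p)$. Comparison with $u_f$ gives
$$
\frac12\int\sigma\nabla(v-u_f)\cdot\nabla(v-u_f)+\frac\delta p\int a|\nabla v|^p\le\frac\delta p\int a|\nabla u_f|^p .
$$
So $\nabla v\to\nabla u_f$ in $L^2$, and $\nabla v$ is bounded in $L^p$. By Vitali's theorem, $|\nabla v|^{p-2}\nabla v\to|\nabla u_f|^{p-2}\nabla u_f$ in $L^1$. Now use $w\in C^1(\overline\Omega)$ as the extension of $g$, and note that $\int\sigma\nabla(v-u_f)\cdot\nabla w=0$. ∎

From now until the end of Section 6, $g$ is as in Theorem 1 and $p$ is not even. Then $w$ is nonconstant. For $0\le f\in\mathcal D$ with $f\not\equiv0$, (H) gives
$$
L(f)=\int_{\partial\Omega}g\,\sigma\nabla u_f\cdot\nu<0 . \tag{4}
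$$

**Lemma 4.2.** For such $f$, the ratio $m(tf)/t$ is bounded as $t\to\infty$ if and only if $p<2$.

*Proof.* For $p<2$, use Lemma 4.1.

Let $p>2$. The rescaled solutions minimize $\int(\frac12t^{2-p}\sigma\nabla v\cdot\nabla v+\frac1pa|\nabla v|^p)$. As $t\to\infty$ they form a minimizing family for $\int a|\nabla v|^p$. By uniform convexity they converge in $W^{1,p}$ to the solution $v$ of $\nabla\cdot(a|\nabla v|^{p-2}\nabla v)=0$ with trace $f$. Hence
$$
t^{1-p}m(tf)\to\ell(g),\qquad\text{where }\ \ell(\chi)=\int_\Omega a|\nabla v|^{p-2}\nabla v\cdot\nabla\chi .
$$
It remains to show that $\ell(g)\ne0$.

By comparison and Harnack's inequality [HKM, Chapters 3 and 6], $v>0$ in $\Omega$. For $0\le\chi\in C_c^\infty(\mathbb R^n\setminus\operatorname{supp}f)$, test the equation with $\chi\min(v/\varepsilon,1)$ and let $\varepsilon\to0$. This gives $\ell(\chi)\le0$. So $-\ell$ is a nonnegative measure on $\mathbb R^n\setminus\operatorname{supp}f$.

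After multiplication by a cutoff that does not change its boundary values, $g$ is such a function $\chi$. If $\ell(g)=0$, then $\ell$ vanishes on a ball centred at a boundary point where $g>0$. Extend $v$ by $0$ and $a$ by $1$ in that ball. Then $v$ is a nonnegative solution there, zero on one side of $\partial\Omega$ and positive on the other. This contradicts Harnack's inequality. ∎

On $\Omega\times S^{n-1}$ define
$$
\iota(x,\theta)=\frac{K(x)\theta}{|K(x)\theta|}\in\Sigma,\qquad \rho(x,\theta)=a(x)\,|K(x)\theta|^{p-1}\,\theta\cdot\nabla w(x).
$$
Let $\mu=\iota_*(\rho\,dx\,d\theta)$. This is a finite odd measure on $\Sigma$.

By Lemma 2.4(i), $\iota$ is continuous and injective. Its domain is a countable union of compact sets, so it maps Borel sets to Borel sets. Therefore
$$
|\mu|=\iota_*(|\rho|\,dx\,d\theta),\qquad\text{and }\rho\ne0\text{ a.e. by Lemma 2.1}. \tag{5}
$$

Differentiating the identity $\int_{S^{n-1}}|\theta\cdot\xi|^p\,d\theta=c_{n,p}|\xi|^p$ in $\xi$ gives $\int\varphi(\theta\cdot\xi)\,\theta\,d\theta=c_{n,p}|\xi|^{p-2}\xi$. Hence, for every Borel set $E\subset\Omega$,
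$$
\int_{\iota(E\times S^{n-1})}\varphi(\langle f,e\rangle)\,d\mu(e)=c_{n,p}\int_Ea|\nabla u_f|^{p-2}\nabla u_f\cdot\nabla w\,dx . \tag{6}
$$
For $E=\Omega$ the right side is $c_{n,p}N(f)$, and the left side is continuous in $f\in H$. Since $\mu\ne0$ by (5), Lemma 3.1 shows that $N$ does not vanish identically on $\mathcal D$.

Now assume the hypotheses of Theorem 1, and index all objects by $j=1,2$. By Lemma 4.2, $p_1$ and $p_2$ lie on the same side of $2$. So Lemma 4.1 applies to both systems in the same limit, and it gives $L_1=L_2$. If $p_1\ne p_2$, the coefficient $N_j$ of the dominant remaining power of $t$ would vanish identically, which is impossible. Thus $p_1=p_2=:p$ and $N_1=N_2$. By (6) and Lemma 3.1,
$$
\mu_1=\mu_2 . \tag{7}
$$

## 5. Matching the two bodies

**Proposition 5.1.** There is a $C^1$ diffeomorphism $\Phi:\Omega_1\to\Omega_2$ such that
$$V_1(x)=V_2(\Phi(x)),\qquad u^1_f=u^2_f\circ\Phi\quad\text{for all }f\in\mathcal D.$$
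Near each point of $\Gamma$, it extends to a local $C^1$ diffeomorphism fixing the points of $\Gamma$.

*Proof.* Let $D_1$ be the set of $x\in\Omega_1$ for which $V_1(x)=V_2(y)$ for some $y\in\Omega_2$. Define $D_2\subset\Omega_2$ symmetrically. By Lemma 2.4(i), the assignment $x\mapsto y$ is a bijection $\Phi:D_1\to D_2$.

**Step 1: $D_1$ and $D_2$ are dense.** By (7), $|\mu_1|$ is carried by the range of $\iota_2$. By (5) and Fubini's theorem, almost every $x\in\Omega_1$ has the following property: for almost every $\theta$, the vector $K_1(x)\theta$ lies in some $V_2(y)$ with $y\in\Omega_2$.

The spaces $V_2(y)$ are linearly independent, so at most $n$ of them meet $V_1(x)$ nontrivially. Finitely many proper subspaces cannot cover almost all directions in $V_1(x)$. So one $V_2(y)$ contains $V_1(x)$, and equals it by dimension. Thus $D_1$ has full measure. The same argument applies to $D_2$.

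**Step 2: $D_1$ and $D_2$ are open, and $\Phi$ is a homeomorphism.** We first note that
$$
x_l\in D_1,\quad x_l\to x\in\Omega_1\cup\Gamma,\quad \Phi(x_l)\to y\in\overline{\Omega_2}\quad\Longrightarrow\quad V_2(y)\subset V_1(x). \tag{8}
$$
Indeed, $K_1(x)$ is injective, so the orthogonal projections onto $V_1(x_l)$ converge to the projection onto $V_1(x)$. Also $K_2(\Phi(x_l))\to K_2(y)$. If $y\in\Omega_2\cup\Gamma$, the inclusion in (8) is an equality by dimension.

If $x\in D_1$, then (8) and Lemma 2.4(ii) force $y=\Phi(x)$. Since $\overline{\Omega_2}$ is compact, $\Phi$ is continuous on $D_1$. So $x$ has an open neighbourhood $O\subset\Omega_1$ such that $\Phi(O\cap D_1)$ lies in a compact subset of $\Omega_2$. By density and (8), $O\subset D_1$. The same reasoning applies to $\Phi^{-1}$.

**Step 3: behaviour at $\Gamma$.** Let $z\in\Gamma$, and suppose $D_1\ni x_l\to z$ and $\Phi(x_l)\to y$. By (8) and Lemma 2.4(iii), $y\in\Omega_2\cup\Gamma$. So $V_2(y)=V_1(z)$, and this space contains $k_{z,\tau}$. Lemma 2.4(iv) gives $y=z$. Thus $V_1(z)=V_2(z)$, and setting $\Phi(z)=z$ extends $\Phi$ continuously to $D_1\cup\Gamma$.

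Next, let $x\in\Omega_1$ be sufficiently close to $z$. Choose $D_1\ni x_l\to x$ with $\Phi(x_l)\to y$. By continuity at $z$, the point $y$ lies in $B$, and hence in $\Omega_2\cup\Gamma$. So $V_1(x)=V_2(y)$. If $y\in\Gamma$, then $V_1(x)$ contains some $k_{y,\tau}$, contrary to Lemma 2.4(iv). So $y\in\Omega_2$. Thus $D_1$ contains all points of $\Omega_1$ near $z$.

**Step 4: a differential equation for $\Phi$.** Let $x_0\in D_1\cup\Gamma$. Choose $f_1,\dots,f_n\in\mathcal D$ such that the vectors $\nabla u^1_{f_i}(x_0)$ form a basis. Since $V_1(x_0)=V_2(\Phi(x_0))$, the vectors $\nabla u^2_{f_i}(\Phi(x_0))$ also form a basis. Hence
$$
X=(u^1_{f_1},\dots,u^1_{f_n}),\qquad Y=(u^2_{f_1},\dots,u^2_{f_n})
$$
are charts near $x_0$ and $\Phi(x_0)$ respectively. If $x_0\in\Gamma$, we first extend them across $\Gamma$ as $C^{1,\alpha}$ maps.

Take a small connected open neighbourhood $O$ of $x_0$ such that $O\cap\Omega_1$ is connected and contained in $D_1$. Put
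$$
U_f=u^1_f\circ X^{-1},\qquad W_f=u_f^2\circ Y^{-1},\qquad\Psi=Y\circ\Phi\circ X^{-1}.
$$
For $x\in O\cap\Omega_1$, the vector $\nabla U_f(X(x))$ is the unique $c\in\mathbb R^n$ with $f-\sum c_if_i\perp V_1(x)$. The vector $\nabla W_f(Y(\Phi(x)))$ has the same description with $V_2(\Phi(x))$ in place of $V_1(x)$. Therefore
$$
\nabla U_f=(\nabla W_f)\circ\Psi\qquad\text{on }X(O\cap\Omega_1). \tag{9}
$$

Let $A_2$ be the matrix of Lemma 2.3(b) for $\sigma_2$ and $Y$. At any given point, that lemma provides $f$ with invertible Hessian
$$D^2W_f=A_2^{-1/2}\operatorname{diag}(1,\dots,1,1-n)A_2^{-1/2}.$$
Since $\Psi$ is continuous, (9) gives $\Psi=(\nabla W_f)^{-1}\circ\nabla U_f$ locally. So $\Psi$ is $C^1$.

Differentiating (9) gives $D^2U_f=(D^2W_f\circ\Psi)\,D\Psi$ for every $f$. The left side is symmetric. By Lemma 2.3(b), the map $\Theta=\Psi-\mathrm{id}$ therefore satisfies (3) with $A=A_2\circ\Psi$.

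**Step 5: starting at $\Gamma$.** Take $x_0\in\Gamma$ in Step 4. On $\Gamma$ we have $X=Y$ and $\Phi=\mathrm{id}$. So the zero extension of $\Theta$ to $X(O)$ is continuous, and Lemma 3.2 gives $\Theta=0$.

Thus $\Phi=Y^{-1}\circ X$ on $O\cap\Omega_1$, which provides the asserted extension. By (9), $U_f-W_f$ is constant. It vanishes on $X(O\cap\Gamma)$. Hence $u_f^1=u_f^2\circ\Phi$ on $O\cap\Omega_1$.

**Step 6: propagation.** Let $G$ be the interior of
$$\{x\in D_1:\ u^1_f(x)=u^2_f(\Phi(x))\text{ for all }f\in\mathcal D\}.$$
It is nonempty by Step 5. Suppose $G\ni x_l\to x\in\Omega_1$. After passing to a subsequence, $\Phi(x_l)\to y\in\overline{\Omega_2}$, and then $u_f^1(x)=u_f^2(y)$ for all $f$.

If $y\in\partial\Omega_2$, a nonzero $f\ge0$ with $f(y)=0$ contradicts (H). So $y\in\Omega_2$, and $x\in D_1$ by (8).

Apply Step 4 at $x$, with $O\subset D_1$. The map $\Theta$ vanishes on the nonempty open set $X(O\cap G)$. By Lemma 3.2 it vanishes on $X(O)$. By (9), each $U_f-W_f$ is constant, and it is zero on $X(O\cap G)$. Hence $O\subset G$.

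So $G$ is open and closed in $\Omega_1$, and $G=D_1=\Omega_1$. By symmetry, $D_2=\Omega_2$. Locally $\Phi=Y^{-1}\circ X$, so $\Phi$ is a $C^1$ diffeomorphism. ∎

## 6. End of the proof of Theorem 1

**The map $\Phi$ is the identity.** Since $V_1(x)=V_2(\Phi(x))$, for every Borel set $E\subset\Omega_1$ we have
$$\iota_1(E\times S^{n-1})=\iota_2(\Phi(E)\times S^{n-1}).$$
So (6) and (7) give
$$
\int_Ea_1|\nabla u^1_f|^{p-2}\nabla u^1_f\cdot\nabla w_1=\int_{\Phi(E)}a_2|\nabla u^2_f|^{p-2}\nabla u^2_f\cdot\nabla w_2 .
$$
Put $M=(D\Phi)^{-T}$, so that $(\nabla u_f^2)\circ\Phi=M\nabla u_f^1$. Change variables on the right, and let $f$ range over a countable $H$-dense subset of $\mathcal D$. By Lemma 2.3(a) and continuity in $\xi$, for almost every $x$ and all $\xi\in\mathbb R^n\setminus\{0\}$,
$$
a_1|\xi|^{p-2}\,\xi\cdot\nabla w_1=|\det D\Phi|\,(a_2\circ\Phi)\,|M\xi|^{p-2}\,\xi\cdot M^T\big((\nabla w_2)\circ\Phi\big). \tag{10}
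$$

At almost every $x$ we have $\nabla w_1\ne0$. The two linear forms in (10) then have the same kernel, so they are proportional. Cancel them. Since $p\ne2$, the ratio $|M\xi|/|\xi|$ is independent of $\xi$. Thus $D\Phi$ is a multiple of an orthogonal matrix almost everywhere, and by continuity everywhere.

Lemma 3.3 gives $\Phi=\mathrm{id}$. Hence $\Omega_1=\Omega_2$ and $u^1_f=u^2_f$ for all $f\in\mathcal D$.

**The conductivities agree.** Work in a common chart $X$, with matrices $A_1,A_2$ as in Lemma 2.3(b). By that lemma, the hyperplanes $\{Q:A_j:Q=0\}$ coincide at every point. So $A_2=\kappa A_1$ for a positive Hölder function $\kappa$.

Let $G_j$ be the Dirichlet inverse of $-\nabla\cdot(A_j\nabla\,\cdot\,)$ on a small ball. It is bounded and self-adjoint on $L^2$. For smooth $h$, let $v$ be the classical solution of $-A_1:D^2v=h$ with zero boundary values. By (2), $G_1h=v=G_2(\kappa h)$. So $G_1=G_2\kappa$ as operators, and taking adjoints gives $G_1=\kappa G_2$.

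Apply this to the constant function $1$. Since $G_2(1)>0$ inside the ball, $\kappa=G_1(1)/G_2(1)$ is $C^1$ there. Both $A_1$ and $\kappa A_1$ have divergence-free columns, so $A_1\nabla\kappa=0$.

Therefore $\sigma_2=\kappa\sigma_1$ with $\kappa$ constant on the connected domain. It follows that $w_1=w_2$ and $L_2=\kappa L_1$. We know that $L_1=L_2$, and this functional is nonzero by (4). So $\kappa=1$.

**The weights agree.** Equation (10) now reads $(a_1-a_2)\nabla w_1=0$ almost everywhere. By Lemma 2.1, $a_1=a_2$ almost everywhere. This proves Theorem 1. ∎

**Remark.** Once $\Omega$ and $\sigma$ are known, the argument reconstructs $p$ and $a$ from $m$. Lemmas 4.1 and 4.2 give $p$ and $N$, and $N$ extends continuously to $H$. In the notation of Lemma 3.1, for odd $l$,
$$
\int\langle h,e\rangle^l\,d\mu_P(e)=\frac{c_{n,p}}{\psi^{(l)}(0)}\,\partial_s^l\,\mathbb E\,N(sh+Z)\Big|_{s=0}.
$$
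These moments give each $\mu_P$, and hence $\mu$. Formula (6) then gives $a$.

## 7. Proof of Theorem 2

We use [OAI, Theorem 1.1], applied to the metrics $(\det\gamma_j)^{1/(n-2)}\gamma_j^{-1}$. In terms of conductivities it reads as follows.

> Let $n\ge3$, and let $\Gamma\subsetneq\partial\Omega$ be nonempty and open. Let $\gamma_1,\gamma_2$ be smooth symmetric positive definite matrix fields on $\overline\Omega$ whose linear Dirichlet-to-Neumann forms agree on $C_c^\infty(\Gamma)\times C_c^\infty(\Gamma)$. Then there is a smooth diffeomorphism $\Phi$ of $\overline\Omega$, fixing $\Gamma$ pointwise, such that $\gamma_2\circ\Phi=D\Phi\,\gamma_1D\Phi^T/|\det D\Phi|$.

In particular, the linear solutions with the same boundary value in $C_c^\infty(\Gamma)$ satisfy $v_1=v_2\circ\Phi$. Our strategy of applying a linear theorem along a family of solutions follows Sun and Uhlmann [SU].

**The exponent.** Shrink $\Gamma$ so that it is a proper subset of $\partial\Omega$ of the form $\partial\Omega\cap B$. For $0\ne f\in\mathcal D$, the number $\langle\Lambda_j(tf),tf\rangle$ is comparable to the minimal energy. It is therefore comparable to $t^2+t^{p_j}$, uniformly for $t>0$. Hence $p_1=p_2=:p$. If $p$ is not even, apply Theorem 1 on a smaller patch. So assume that $p\ge4$ is even.

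**Reduction to a common linear part.** By Lemma 4.1, the linear forms of $\sigma_1$ and $\sigma_2$ agree on $\mathcal D\times\mathcal D$. Let $\Phi$ be the diffeomorphism given by the quoted theorem. Pull the second equation back by $\Phi$, which does not change its local data. With $\sigma=\sigma_1$, the two equations become $\nabla\cdot(\sigma\nabla u+\nabla_\xi P_j(x,\nabla u))=0$, where
$$
P_1=\tfrac1pa_1|\xi|^p,\qquad P_2=\tfrac1p|\det D\Phi|\,(a_2\circ\Phi)\,|(D\Phi)^{-T}\xi|^p .
$$
These are convex homogeneous polynomials in $\xi$. It suffices to show that $P:=P_1-P_2$ vanishes. Indeed, $\Phi$ is then conformal, so it is the identity by Lemma 3.3, and the theorem follows.

**Linearization at small solutions.** By the implicit function theorem in $C^{2,\alpha}$, the solution $u_j[f]$ depends smoothly on small $f$. Its Taylor expansion through degree $p-1$ is $u_f+R_j(f)$, where $R_j$ is the homogeneous polynomial map of degree $p-1$ defined by
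$$
\nabla\cdot\big(\sigma\nabla R_j(f)+\nabla_\xi P_j(x,\nabla u_f)\big)=0,\qquad R_j(f)|_{\partial\Omega}=0 . \tag{11}
$$

Fix $f\in\mathcal D$. For small $\varepsilon>0$, Schauder theory shows that $u_j[\varepsilon f]$ is smooth on $\overline\Omega$. For $h\in\mathcal D$, put
$$
v^\varepsilon_{j,h}=\partial_su_j[\varepsilon f+sh]\big|_{s=0}=u_h+\varepsilon^{p-2}DR_j(f)h+O(\varepsilon^{p-1}),
$$
where the error is uniform on $\overline\Omega$. This function has boundary value $h$ and solves the linear equation with the smooth conductivity $\sigma+D^2_\xi P_j(x,\nabla u_j[\varepsilon f])$.

Differentiating the data shows that these two conductivities have the same local form. So there are diffeomorphisms $\Phi_\varepsilon$, independent of $h$, with $v^\varepsilon_{1,h}=v^\varepsilon_{2,h}\circ\Phi_\varepsilon$. Fix $x\in\Omega$ and put $y_\varepsilon=\Phi_\varepsilon(x)$. Then
$$
u_h(y_\varepsilon)-u_h(x)=\varepsilon^{p-2}\big[(DR_1(f)h)(x)-(DR_2(f)h)(y_\varepsilon)\big]+O(\varepsilon^{p-1}). \tag{12}
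$$

By Lemma 2.3(a) and (H), the functions $u_h$ separate $x$ from every other point of $\overline\Omega$. So $y_\varepsilon\to x$. Applying (12) to $n$ functions that form a chart at $x$ gives $|y_\varepsilon-x|=O(\varepsilon^{p-2})$.

If $\nabla u_h(x)=0$, the left side of (12) is therefore $O(\varepsilon^{2(p-2)})$. With $R=R_1-R_2$, we obtain
$$
(DR(f)h)(x)=0\qquad\text{whenever }\nabla u_h(x)=0 .
$$
This holds for all $f$, so $R(f)(x)$ depends only on $x$ and $\nabla u_f(x)$. Write $R(f)(x)=T(x,\nabla u_f(x))$. In a chart $(u_{f_1},\dots,u_{f_n})$ we have
$$T\Big(x,\sum c_i\nabla u_{f_i}(x)\Big)=R\Big(\sum c_if_i\Big)(x).$$
So $T$ is a homogeneous polynomial of degree $p-1$ in $\xi$, with coefficients smooth in $\Omega$.

**Conclusion.** Subtracting the two equations (11), we find that every $u=u_f$ satisfies
$$
\nabla\cdot\big(\sigma\nabla[T(x,\nabla u)]+\nabla_\xi P(x,\nabla u)\big)=0 . \tag{13}
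$$
Third derivatives of $u$ occur only through $\sigma^{ij}\partial_{ijk}u$. By the differentiated linear equation, this expression is linear in $(\nabla u,D^2u)$. Hence (13) has the form
$$
D_\xi^2T(x,\nabla u):(D^2u\,\sigma\,D^2u)+\big(\text{terms affine in }D^2u\big)=0,
$$
with coefficients depending on $x$ and $\nabla u$.

Fix $x$, $\xi$, and a symmetric $Q$ with $\sigma(x):Q=0$. The Hessian at a critical point transforms as a tensor. So Lemma 2.3 gives $f,h\in\mathcal D$ with
$$\nabla u_f(x)=\xi,\qquad \nabla u_h(x)=0,\qquad D^2u_h(x)=Q.$$
Insert $u=u_f+su_h$ in (13). The coefficient of $s^2$ at $x$ gives $D^2_\xi T(x,\xi):(Q\sigma Q)=0$.

The matrices $Q\sigma Q$ span all symmetric matrices. To see this, normalize $\sigma(x)=I$. For orthonormal $e,e'$, the matrix $Q=ee^T-e'e'^T$ has square $ee^T+e'e'^T$. Using three orthonormal vectors, we obtain $ee^T$ as a linear combination of such squares. Hence $D_\xi^2T=0$. Since $T$ is homogeneous of degree $p-1\ge3$, it vanishes.

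The coefficient of $s$ now gives $D_\xi^2P(x,\xi):Q=0$ for all such $Q$. So, with $x$ fixed, $D^2_\xi P=\lambda(\xi)\sigma$. Symmetry of third derivatives gives $\sigma^{ij}\partial_k\lambda=\sigma^{kj}\partial_i\lambda$. Contracting with $(\sigma^{-1})_{ij}$ gives $(n-1)\partial_k\lambda=0$. Thus $\lambda$ is constant. It is also homogeneous of degree $p-2>0$, so $\lambda=0$. By homogeneity $P=0$, which proves Theorem 2. ∎
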